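\documentclass[11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb,amsmath,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[subsection]{Proposition}
\newtheorem{lemma}[subsection]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[subsection]{Definition}
\newtheorem{remark}[subsection]{Remark}
\DeclareMathOperator{\Frob}{Frob}
\DeclareMathOperator{\Qloc}{Qloc}
\DeclareMathOperator{\Com}{Com}
\newcommand\hFrob{\mathbf{h}\!\Frob}
\renewcommand\d{\mathrm d}
\newcommand\K{\mathbb K}
\newcommand\R{\mathbb R}
\newcommand\Z{\mathbb Z}
\newcommand\fG{\mathfrak G}
\newcommand\cG{\mathcal G}
\newcommand\cF{\mathcal F}
\newcommand\con{\mathrm{con}}
\newcommand\cut{\mathrm{cut}}

\title{Graph-level quasilocal Poincar\'e duality without manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Johnson-Freyd showed that Poincar\'e duality on the circle lifts to a quasilocal homotopy Frobenius algebra at tree level but not at graph level, where a two-loop obstruction takes the value $-\frac1{12}$. We show that from dimension three on, and in characteristic zero, the graph-level structure always exists and requires no manifold. Suppose that a simplicial complex satisfies Poincar\'e duality of dimension $d\geq3$ at some bounded scale, equivariantly for a free action of a group. Then its cochains are an algebra over a properadic resolution of the Frobenius properad, in all genera, by equivariant operations of finite range that extend its commutative cochain algebra.

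It follows that the circle is the only finite oriented Poincar\'e complex whose duality on the universal cover fails to lift to graph level. It also follows that all triangulated oriented rational homology $d$-manifolds, $d\geq 3$, carry such structures with ranges that do not depend on the space. The proof constructs Feynman integrals by obstruction theory. The one-loop obstruction is a trace, which we evaluate simplex by simplex, and the higher ones vanish by a connectivity estimate.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction: How much geometry does graph-level duality need?}

The cohomology of a closed oriented $d$-manifold is a commutative Frobenius algebra whose coproduct has degree $d$. Johnson-Freyd \cite{JF1,JF2} asked whether this structure lifts to cochains by operations supported near the diagonal. The answer depends on which compositions are required to be coherent. For trees there is always a lift. For all connected acyclic graphs, that is, in the sense of properads, there is none on the circle. In higher dimensions he conjectured a relation with the formality of the little disks operad, and the known way to produce the higher-genus operations is to integrate over configuration spaces.

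The question itself mentions neither disks nor configuration spaces. It makes sense as soon as one has cochains, a fundamental class and a notion of distance. So one may ask:
\begin{enumerate}
\item Is graph-level duality a special property of manifolds, or does it follow from Poincar\'e duality alone?
\item Which spaces, besides the circle, are obstructed?
\end{enumerate}
We answer the first question in dimensions $d\geq3$, and the second for all finite oriented Poincar\'e complexes.

Fix a field $\K$ of characteristic zero. Let $Y$ be a locally finite, finite-dimensional simplicial complex with its edge-path metric; different components are infinitely far apart. Let a group $G$, possibly trivial, act on $Y$, freely on the set of simplices. Write $C$ for the finitely supported simplicial cochains and $C_\bullet$ for the simplicial chains. Both have the simplices as a basis.

\begin{definition}\label{def.qloc}
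A multilinear map between these complexes has \emph{range at most $R$} if, in each nonzero matrix entry, all input and output simplices lie within distance $R$ of each other. For $m,n\geq1$, let $\Qloc(Y)(m,n)$ be the complex of $G$-equivariant maps $C^{\otimes m}\to C^{\otimes n}$ of finite range. Ranges add, up to a constant, under connected compositions. Hence $\Qloc(Y)$ is a properad.
\end{definition}

This is the cellular notion of quasilocality of \cite[Section 6]{JF2}, on a space that may be unbounded. Let $A$ be the commutative dg algebra of compactly supported piecewise polynomial forms on $Y$. Let $i:C\to A$ be Whitney's map and $p:A\to C$ integration over simplices.

\begin{definition}\label{def.pd}
A $G$-invariant locally finite $d$-cycle defines a functional $\int$ on $A$, and hence a pairing $\int i(a)\,i(b)$ on $C$. We say that $Y$ has \emph{bounded duality of dimension $d$} if it is given such a cycle for which the adjoint $C\to C_\bullet[-d]$ of the pairing is a chain homotopy equivalence, with inverse and homotopies that are equivariant and of finite range.
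\end{definition}

By acyclic carriers, one may replace this adjoint by any of the usual simplicial cap products. The main examples are the following.
\begin{itemize}
\item The universal cover of a finite oriented Poincar\'e complex, with $G$ the fundamental group. Finite range is automatic here.
\item Any triangulated oriented rational homology manifold (see Section~\ref{sec.low}).
\end{itemize}
These need not resemble manifolds. They include singular spaces, Poincar\'e complexes with exotic Spivak fibration, and all oriented Poincar\'e duality groups with a finite classifying space. A recent preprint \cite{OAI} gives such a group that is not the fundamental group of a closed aspherical $4$-manifold.

Let $\Frob_d$ be the properad of $d$-shifted commutative Frobenius algebras without unit or counit. It has a basis $t^ge_{m,n}$ of degree $d(n-1+g)$, for $m,n\geq1$, $g\geq0$ and $(m,n,g)\neq(1,1,0)$. Here $t$ is the handle operator, which vanishes when $d$ is odd. Fix a cofibrant resolution $\hFrob_d\to\Frob_d$ in the model category of properads \cite{MV}, and a map $C_\infty\to\hFrob_d$ covering $\Com\to\Frob_d$.

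\begin{definition}\label{def.lift}
A \emph{graph-level lift} of the duality of $Y$ is a homomorphism $\hFrob_d\to\Qloc(Y)$ that induces the cup product and the dual coproduct in $\mathrm H^\bullet\Qloc(Y)$. This means that, after pairing outputs with further inputs, both operations are homotopic to $\int i(a)\,i(b)\,i(c)$, equivariantly and with finite range.
\end{definition}

\begin{theorem}\label{thm.main}
If $Y$ has bounded duality of dimension $d\geq3$, then it has a graph-level lift. The lift can be chosen to extend the commutative cochain algebra of $Y$: there is an equivariant $C_\infty$-morphism $A\to C$ whose components have finite range and whose linear part is homotopic to $p$.
\end{theorem}

When $Y$ is finite and $G$ is trivial, the first assertion is empty, as \cite{JF2} points out, and the content lies in the second.

\begin{theorem}\label{thm.complexes}
Let $X$ be a finite connected oriented Poincar\'e complex of dimension $d\geq1$, and let $\K=\R$. The duality of the universal cover of $X$ has a $\pi_1(X)$-equivariant graph-level lift if and only if $X$ is not homotopy equivalent to the circle.
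\end{theorem}

\begin{theorem}\label{thm.homology}
For each $d\geq3$ there is a function $R:\hFrob_d\to\mathbb N$ with the following property. Every triangulated oriented rational homology $d$-manifold has a graph-level lift in which each $f\in\hFrob_d$ acts with range at most $R(f)$.
\end{theorem}

In particular, the lattice problem that is obstructed on the line has a solution on $\R^d$ for $d\geq3$. The solution is translation invariant and rational, and it is obtained without the formality theorem.

Section~\ref{sec.forms} collects the consequences of duality that we need. Section~\ref{sec.feynman} lists the properties of configuration space integrals that suffice to produce a lift; we call the resulting data a \emph{Feynman system}. Section~\ref{sec.obstruction} constructs such a system on trees and shows that there are no obstructions in genus at least two. Section~\ref{sec.traces} treats genus one and proves Theorem~\ref{thm.main}. Section~\ref{sec.low} deduces the other two theorems.

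\begin{remark}[Earlier work]
The closest result is due to Naef and Willwacher \cite{NW}. They relate homotopy Frobenius algebras to comodules over the Poisson cooperad, and obtain a homotopy involutive Frobenius structure on the cohomology of a parallelized manifold. We assume no manifold and no framing, and we keep track of supports and of the group; for involutivity see Remark~\ref{rem.inv}. Lambrechts and Stanley \cite{LS} construct strict, nonlocal Frobenius models in the simply connected case. Bianchi and Zhang \cite{B,BZ} study $E_\infty$-Frobenius algebras and their operations parametrized by moduli of graphs. In the present language those operations are induced from tree level, and a graph-level lift has to trivialize the higher ones.

A Feynman system is a variant of the partition function of Campos and Willwacher \cite{CW}. The resolution in Section~\ref{sec.feynman} is a form of the double Feynman transform \cite{GK}. The removal of leaves follows Willwacher \cite{W}, and a similar edge count underlies the intrinsic formality theorem of Fresse and Willwacher \cite{FW}. A relation between traces and the diagonal of a Poincar\'e complex appears in work of Klein and Naef \cite{KN}. The ``only if'' half of Theorem~\ref{thm.complexes} is Johnson-Freyd's computation, and the case of surfaces is the usual application of Kontsevich's vanishing lemma. The new part is Theorem~\ref{thm.main}.
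\end{remark}

\begin{remark}[Limits]
We do not decide whether Theorem~\ref{thm.main} holds for all $Y$ when $d=2$. We do not classify the lifts. The range $R(f)$ may be unbounded as $f$ varies.
\end{remark}

\section{Forms, functionals and the dual of the diagonal}\label{sec.forms}

We use Dupont's homotopy $s$ on $A$, which satisfies $1-ip=\d s+s\d$, together with $pi=1$; see \cite{D,G}. The maps $i,p,s$ commute with simplicial automorphisms and with restriction to subcomplexes. So they are equivariant and enlarge supports by a bounded amount. They extend to arbitrary supports, and $i(1)=1$, $p(1)=1$, $s(1)=0$. Barycentric coordinates give a partition of unity in $A$.

Let $V$ be a nonempty finite set. Call a functional on $A^{\otimes V}$ \emph{admissible} if it is invariant under the diagonal action of $G$ and has finite range. The latter means that it vanishes whenever two arguments have supports more than some fixed distance apart. It has \emph{dimension $j$} if it is nonzero only in total degree $j$. An admissible functional can be evaluated with the constant $1$ in some of its slots, provided that one argument has compact support: replace $1$ by a sufficiently wide cutoff function.

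\begin{lemma}\label{lem.conn}
Let $V=V_0\sqcup B$ with $V_0\neq\emptyset$. Let $N$ be the complex of admissible functionals on $A^{\otimes V}$ that vanish whenever $1$ is placed in a slot belonging to $B$. Then $N$ has no homology in dimensions less than $|B|$.
\end{lemma}

\begin{proof}
Apply $i$, $p$ and $s$ in each slot. This preserves admissibility and the vanishing condition, so we may replace $A$ by $C$. An element of $N$ is then an invariant locally finite chain on $Y^V$, supported at bounded distance from the diagonal. The condition says that it is killed by the augmentation of each factor in $B$.

Choose $v\in V_0$ and filter by the dimension of the simplex in slot $v$. This filtration is finite. Let $U_R(\sigma)$ be the full subcomplex on the vertices within distance $R$ of a simplex $\sigma$. The associated graded complex is
$$\operatorname*{colim}_R\ \prod_{\sigma}\ C_\bullet(U_R(\sigma))^{\otimes(V_0\smallsetminus v)}\otimes\widetilde C_\bullet(U_R(\sigma))^{\otimes B}\,[\dim\sigma].$$
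Here $\sigma$ runs over representatives of the $G$-orbits, and $\widetilde C_\bullet$ is the kernel of the augmentation. Each $U_R(\sigma)$ is connected, so $\widetilde C_\bullet(U_R(\sigma))$ has homology only in positive dimensions. The claim follows from the K\"unneth theorem and the exactness of products and filtered colimits.
\end{proof}

From now on $Y$ has bounded duality of dimension $d$. We handle signs as in \cite{JF2}. Forms carry variables $u,v,\dots$, the symbol $\int_v$ has degree $-d$, and the Koszul rule applies to all symbols. The formal symbol $\delta_{uv}=(-1)^d\delta_{vu}$ has degree $d$, and $\int_u\delta_{uv}$ means ``substitute $v$ for $u$.''

\begin{lemma}\label{lem.eps}
There is a closed, invariant, locally finite sum $\epsilon$ of elements of $C\otimes C$, of degree $d$ and finite range, such that $\epsilon_{uv}=(-1)^d\epsilon_{vu}$ and the following holds. Define
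$$\kappa:A\to C,\qquad(\kappa a)(v)=\int_u\epsilon_{uv}\,a(u),$$
where $i$ is applied in the variable $u$. Then $\kappa i\simeq1$, $\kappa\simeq p$ and $i\kappa\simeq1$, by equivariant homotopies of finite range.
\end{lemma}

\begin{proof}
Let $\epsilon$ be the matrix of a homotopy inverse of the duality map. Then $\kappa i\simeq1$. By duality, this condition is equivalent to the statement that $\int_v\int_u\epsilon_{uv}a(u)b(v)$ and $\int ab$ are homotopic bilinear forms on $C$. Replacing $\epsilon_{uv}$ by $(-1)^d\epsilon_{vu}$ transposes the first form, and the second is graded symmetric. So we may average. Finally, $\kappa\simeq\kappa ip\simeq p$, and hence $i\kappa\simeq ip\simeq1$.
\end{proof}

We fix such an $\epsilon$, and leave $i$ implicit when multiplying forms by it.

\section{Feynman systems and the properad $\Frob_d$}\label{sec.feynman}

Introduce symbols $\omega_{uv}=(-1)^d\omega_{vu}$ of degree $d-1$, for $u\neq v$. A monomial in them is a graph $\Gamma$ on a vertex set $V$, with no edge from a vertex to itself. Let $\fG$ be spanned by the formal expressions
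$$x=\int_V\omega_\Gamma\,a,\qquad a\in A^{\otimes V},$$
up to renaming the variables. Under disjoint union, $\fG$ is the free graded-commutative algebra on the span of the connected graphs. We write $\fG_g$ for the span of the connected graphs of genus $g$, meaning first Betti number $g$.

The differential is determined by that of $A$ and by the rule
\begin{equation}\label{eq.domega}
\d\omega_{uv}=\delta_{uv}-\epsilon_{uv}.
\end{equation}
Thus $\d=\d_A+\d_{\con}+\d_{\cut}$. The second term contracts an edge. The third deletes an edge and multiplies the decorations at its ends by $-\epsilon$, which gives a finite sum.

We set $\omega_{vv}=0$. When $d$ is odd, this is forced by symmetry, and $\epsilon_{vv}=0$ too. When $d$ is even, $\omega_{uv}^2=0$, so no contraction ever produces $\omega_{vv}$. In both cases $\d^2=0$.

A functional on connected graphs is \emph{admissible} if it is admissible in $a$ for each $\Gamma$. The range may depend on $\Gamma$.

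\begin{definition}
A \emph{Feynman system} is an algebra homomorphism $Z:\fG\to\K$ of degree zero that is admissible on connected graphs, sends the one-vertex graph $\int_va$ to $\int a$, and satisfies $Z\d=0$.
\end{definition}

On a manifold, $\omega$ would be a propagator and $Z$ a configuration space integral. The equation $Z\d=0$ would be Stokes' theorem in the absence of hidden faces.

\begin{proposition}\label{prop.lift}
A Feynman system gives a graph-level lift that satisfies both assertions of Theorem~\ref{thm.main}.
\end{proposition}

\begin{proof}
We define a properad $\cG$ that does not depend on $Y$. The complex $\cG(m,n)$ is spanned by the formal operations
\begin{equation}\label{eq.op}
a_1\otimes\dots\otimes a_m\longmapsto\int_V\omega_\Gamma\;\epsilon_{\Gamma'}\;\epsilon_{v_1x_1}\cdots\epsilon_{v_nx_n}\;a_1(u_1)\cdots a_m(u_m).
\end{equation}
Here $\epsilon$ is a closed formal symbol with the degree and symmetry of Lemma~\ref{lem.eps}. The $x_j$ are the output variables, and $u_j,v_j\in V$. The graph $\Gamma'$ on $V$ may have edges from a vertex to itself. We require that $\Gamma\cup\Gamma'$ be connected. Composition is substitution; it joins an output to an input by an $\epsilon$-edge. The differential is \eqref{eq.domega}.

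Now set $\omega=0$ and $\epsilon=\delta$, contract, and write $t$ for $\delta_{vv}$. This is a surjective homomorphism from $\cG$ to the properad $\cF$ with basis $t^ge_{m,n}$. The latter is $\Frob_d$ with one additional element $e_{1,1}$.

We claim that $\cG\to\cF$ is a quasi-isomorphism. Filter by $|V|$. In the associated graded complex the differential is $\omega_{uv}\mapsto-\epsilon_{uv}$. For each pair $u\neq v$, the free graded-commutative algebra on $\omega_{uv}$ and $\epsilon_{uv}$ is acyclic in positive word length. If $|V|\geq2$, connectedness forces some pair to have positive word length. Coinvariants by permutations of $V$ are exact. So only the one-vertex expressions survive, and they map isomorphically to $\cF$. This proves the claim. Since $\hFrob_d$ is cofibrant, the map $\hFrob_d\to\cF$ lifts to $\cG$.

Next we evaluate \eqref{eq.op}. Substitute the actual $\epsilon$, insert a partition of unity at every vertex, and apply $Z$ to the components of $\Gamma$. The graph $\Gamma\cup\Gamma'$ is connected and has at least one input. Admissibility therefore shows that the resulting sum is finite, and that it defines an equivariant operation of finite range. Evaluation respects composition because $Z$ is multiplicative. It respects differentials because $Z\d=0$.

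We obtain homomorphisms $\hFrob_d\to\cG\to\Qloc(Y)$. The product and coproduct are cohomologous to one-vertex expressions. After pairing their outputs, these become the triple product with $i\kappa$ applied to some arguments. By Lemma~\ref{lem.eps}, they have the classes required in Definition~\ref{def.lift}.

For the second assertion, form an operad with two colors, $A$ and $C$. The operations with output $A$ are those of $\Com$, with inputs of color $A$. The operations with output $C$ and $m$ inputs of any colors are the elements of $\cG(m,1)$. An operation of $\Com$ is composed into one of these by placing several inputs at the same vertex. Evaluation by $Z$ makes this operad act on $(A,C)$, equivariantly and with finite range.

Replacing $\cG$ by $\cF$ gives a surjective quasi-isomorphism of two-colored operads. The operad of $C_\infty$-morphisms maps to its target: the linear part goes to $e_{1,1}$ and the higher parts go to zero. That operad is obtained from two copies of $C_\infty$ by freely attaching generators. So this map lifts, extending the given structures on $A$ and $C$. We may choose the linear part to be the one-vertex expression, which acts as $\kappa\simeq p$.
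\end{proof}

\section{Obstruction theory for trees and for two or more loops}\label{sec.obstruction}

We construct $Z$ by induction on the genus. Functionals on connected graphs are extended multiplicatively when they are candidates for $Z$. For any such candidate, the \emph{error} $R=Z\d$ satisfies
\begin{equation}\label{eq.bianchi}
R\d=0,\qquad R(xy)=R(x)Z(y)+(-1)^{\deg x}Z(x)R(y).
\end{equation}

A \emph{leaf} is a vertex of valence one. Let $H_n$ be the $\d_A$-cohomology of the admissible functionals on connected graphs with $n$ edges. Define $\d_1:H_n\to H_{n+1}$ by precomposing with the sum of two operations. The first is $\d_{\con}$. The second is the part of $\d_{\cut}$ that detaches a leaf, followed by applying $\int$ to the detached vertex. The map $\d_1$ preserves the genus. For $n\geq2$, let $H_n^+\subseteq H_n$ be the summand of graphs that have a leaf.

\begin{lemma}\label{lem.leaves}
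The complex $(H^+_\bullet,\d_1)$ is acyclic.
\end{lemma}

\begin{proof}
Consider a graph with at least two edges, and a leaf $\ell$ attached to $v$ and decorated by $a$. Contracting the edge $\ell v$ multiplies the decoration of $v$ by $a$. Detaching the leaf multiplies it by $-i\kappa(a)$. Since $i\kappa\simeq1$, these two terms cancel on $\d_A$-cohomology. So $\d_1$ is dual to the operator $c$ that contracts only those edges that do not end at a leaf. This operator preserves the set of leaves.

Let $\sigma$ be the sum, over all leaves $\ell$, of the substitution
$$\omega_{\ell v}\longmapsto\int_w\omega_{\ell w}\,\omega_{wv},$$
where the new vertex $w$ is decorated by $1$. This is an odd operator. Its dual preserves admissibility and acts on $\d_A$-cohomology. It anticommutes with the contraction of each old edge not ending at a leaf. Of the two new edges, $c$ contracts only $wv$, and the result is $-\omega_{\ell v}$. Hence $c\sigma+\sigma c=-L$ on graphs with $L$ leaves. Since $L>0$ is invertible in $\K$, the lemma follows.
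\end{proof}

\begin{proposition}\label{prop.trees}
For every $d\geq 1$ there is an admissible $Z$ on $\fG_0$, with the prescribed value on the one-vertex graph, such that $Z\d=0$ on $\fG_0$.
\end{proposition}

\begin{proof}
On the one-vertex graph the equation says that $\int$ is closed. On a single edge it asks for a primitive of the bilinear form $\int\bigl((1-i\kappa)a\bigr)b$. Lemma~\ref{lem.eps} supplies one, which we symmetrize.

Let $n\geq2$, and suppose that the error $R$ vanishes on trees with fewer than $n$ edges. Write $R_n$ for its restriction to trees with $n$ edges. Apply \eqref{eq.bianchi} to trees with $n$ edges: this shows that $R_n\d_A=0$. Apply it to trees with $n+1$ edges: this shows that $\d_1[R_n]=0$.

By Lemma~\ref{lem.leaves}, we can write $R_n=\d_1Z'+Z''\d_A$. Here $Z'$ is a $\d_A$-closed admissible functional on trees with $n-1$ edges, which may be taken to be zero if $n=2$, and $Z''$ is an admissible functional on trees with $n$ edges. Replace $Z$ by $Z-Z'-Z''$. The error on smaller trees does not change. A term quadratic in $Z'$ first occurs on trees with $2n-1>n$ edges. So the error now vanishes on trees with $n$ edges as well. The value on any given tree is changed at most twice, so the process converges.
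\end{proof}

Fix this solution on trees, and let $g\geq1$. Define an operator $D$ on $\fG_g$ as the sum of $\d_A$, $\d_{\con}$, and the terms of $\d_{\cut}$ that detach a tree, with that tree evaluated by $Z$. Since $\d^2=0$ and $Z\d=0$ on trees, $D^2=0$. Let $\mathcal C_g$ be the complex of admissible functionals on $\fG_g$, with differential given by precomposition with $D$.

Suppose that $Z$ has been constructed in genus less than $g$. Extend it by zero, and let $R_g$ be its error on $\fG_g$. This is admissible. Every term of $\d x$ that is not accounted for by $D$ has all of its components of genus less than $g$. So \eqref{eq.bianchi} gives $R_gD=0$. For the same reason, adding $Z'\in\mathcal C_g$ to $Z$ changes $R_g$ by $Z'D$, and changes nothing in lower genus. Therefore:
\begin{quote}
$Z$ extends to genus $g$ if and only if the class $[R_g]\in\mathrm H^1(\mathcal C_g)$ vanishes.
\end{quote}

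The graphs without leaves span a subcomplex of $(\fG_g,D)$, on which $D=\d_A+\d_{\con}$. Let $\mathcal C_g^\circ$ be the complex of admissible functionals on this subcomplex.

\begin{lemma}\label{lem.restrict}
Restriction $\mathcal C_g\to\mathcal C_g^\circ$ is a quasi-isomorphism.
\end{lemma}

\begin{proof}
Restriction is surjective. Its kernel has a complete decreasing filtration by the number of edges. The first page of the spectral sequence is the genus-$g$ part of $(H_\bullet^+,\d_1)$, which is acyclic by Lemma~\ref{lem.leaves}. By completeness, the kernel is acyclic.
\end{proof}

\begin{proposition}\label{prop.higher}
If $d\geq3$ and $g\geq2$, then $\mathrm H^1(\mathcal C_g)=0$.
\end{proposition}

\begin{proof}
By Lemma~\ref{lem.restrict} we may use $\mathcal C_g^\circ$. A leafless graph of genus $g$ is a subdivision of a \emph{core} $\Gamma_0$ whose vertices all have valence at least three. Let $V_0$ be the vertex set of the core and $E_0$ its number of edges. Then $|V_0|\leq2g-2$ and $E_0\leq3g-3$. Filter by $|V_0|$; this filtration is finite. In the associated graded complex only edges with a bivalent endpoint are contracted, so the complex splits according to the core.

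For a given core, put $j_e\geq0$ bivalent vertices on each edge $e$, and let $B$ be the set of all of them. The admissible functionals on $A^{\otimes(V_0\sqcup B)}$ form a cosimplicial complex in each index $j_e$. The cofaces multiply adjacent decorations, and the codegeneracies insert $1$. Each new vertex comes with a new edge, and together they have degree $-1$. So contraction is the alternating sum of the cofaces. Our complex is thus obtained from the product total complex by a degree shift and by taking invariants under the finite group of automorphisms of $\Gamma_0$.

There is one discrepancy. If $e$ joins a vertex to itself, then $j_e=0$ does not occur in $\fG$. Take invariants under the reversal of $e$. If $d$ is odd, the term $j_e=0$ disappears anyway. If $d$ is even, the term $j_e=1$ is a double edge and disappears, so the term $j_e=0$ splits off. In both cases our complex is a direct summand of the shifted total complex.

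By the normalization theorem, we may replace the total complex by the normalized one. Its terms are the complexes $N$ of Lemma~\ref{lem.conn}. A graph with $b=|B|$ bivalent vertices has $E=E_0+b$ edges and $E+1-g$ vertices. Hence
$$\deg\int_V\omega_\Gamma\,a=\deg a+d(g-1)-E.$$
A cochain of degree one is supported where this number is $-1$. Its component on such a graph therefore has dimension
\begin{equation}\label{eq.count}
E_0+b-d(g-1)-1\;\leq\;b-1-(d-3)(g-1)\;<\;b.
\end{equation}
By Lemma~\ref{lem.conn}, there is no homology in that dimension. So a cocycle of degree one can be killed by coboundaries one value of $b$ at a time. These corrections converge in the product total complex.
\end{proof}

\section{Some traces and a proof of Theorem~\ref{thm.main}}\label{sec.traces}

It remains to treat genus one, where the obstruction group need not vanish. The leafless graphs of genus one are polygons. Cutting an edge of a polygon gives a path, and the values of $Z$ on paths make $C$ into an $A_\infty$-module over $A$. We will see that the obstruction is the character of this module, and that the character can be computed from a triangular model.

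Let $\mathfrak a$ be the dg algebra of sequences $f=(f_k)_{k\geq0}$ of equivariant maps of finite range
$$f_k:A[1]^{\otimes k}\otimes C\to C.$$
We call $k$ the \emph{arity}. The product splits the list of forms in two and composes the resulting operators. The differential $\partial$ comes from the differentials of $A$ and $C$ and from multiplying adjacent forms. We use the same notation when $C$ is replaced by $A$ in the source or the target. Multiplication of forms defines an element $\mu$, of arity one and degree one, that acts on $A$ and satisfies $\partial\mu+\mu^2=0$.

Let $C^\lambda(A)=\bigoplus_{k\geq1}A[1]^{\otimes k}/(\Z/k)$ be Connes' complex. For $k\geq1$, the operator $f_k(a_1,\dots,a_k)$ on $C$ has only finitely many nonzero matrix entries, so it has a supertrace. Let $\tau(f)$ be the sum of these supertraces over the cyclic rotations of the $a_j$, with Koszul signs. This is an admissible functional on $C^\lambda(A)$. The map $\tau$ vanishes on graded commutators. It is a chain map, by the usual identity $b'N=Nb$ \cite[Section 2.1]{L}.

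Introduce the formal operator
$$(hb)(v)=(-1)^d\int_u\omega_{uv}\,b(u).$$
Equation \eqref{eq.domega} says that $\partial h=1-i\kappa$. The operator $h$ does not act on $A$. However, a word in $h$ and multiplication operators that begins with $\kappa$ and is applied to a form is a decorated path, and $Z$ gives it a value in $C$. Because $Z$ is multiplicative and $Z\d=0$ on trees, the rule $\partial h=1-i\kappa$ is valid in all such words. We can therefore define
\begin{align*}
P&=\kappa(1+\mu h)^{-1},&\Phi&=P\mu\,i,\\
I&=(1+s\mu)^{-1}i,&\Psi&=p\,\mu I.
\end{align*}
All of these are equivariant and have finite range in each arity.

The element $T=(1+\mu h)^{-1}\mu$ satisfies $\partial T=-Ti\kappa T$. There is a similar identity with $s$ and $ip$ in place of $h$ and $i\kappa$. They give the formulas of homological perturbation theory:
\begin{equation}\label{eq.hpl}
\partial\Phi+\Phi^2=0,\qquad\partial\Psi+\Psi^2=0,\qquad\partial P=P\mu-\Phi P,\qquad\partial I=I\Psi-\mu I.
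\end{equation}
In particular, $\tau(\Phi)$ and $\tau(\Psi)$ are cocycles.

\begin{lemma}\label{lem.gauge}
The cocycles $\tau(\Phi)$ and $\tau(\Psi)$ differ by the coboundary of an admissible functional.
\end{lemma}

\begin{proof}
By \eqref{eq.hpl}, the element $F=PI\in\mathfrak a$ satisfies $\partial F=F\Psi-\Phi F$. Its part of arity zero is $\kappa i$. By Lemma~\ref{lem.eps}, $\kappa i=1+\partial n$ for some $n\in\mathfrak a$ of arity zero. Subtract $\partial n+\Phi n+n\Psi$ from $F$. This preserves the equation and makes the arity-zero part equal to $1$. Then $F$ is invertible, $\log F$ is defined, and
$$\Psi=F^{-1}\Phi F+F^{-1}\partial F.$$
Since $\tau$ kills commutators, $\tau(\Psi)=\tau(\Phi)+\tau(\partial\log F)$.
\end{proof}

\begin{lemma}\label{lem.cells}
Modulo the coboundary of an admissible functional, $\tau(\Psi)$ is concentrated in arity one. There it is given by
$$e(a)=\sum_\sigma(-1)^{\dim\sigma}a(y_\sigma),$$
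where $y_\sigma$ is an equivariantly chosen vertex of the simplex $\sigma$.
\end{lemma}

\begin{proof}
The operators $\Psi_k(a_1,\dots,a_k)$ commute with restriction to subcomplexes. So they send the basis cochain of $\sigma$ to a cochain supported on simplices containing $\sigma$. In other words, they are triangular. The diagonal entry $\psi_\sigma$ at $\sigma$ depends only on the restrictions of the $a_j$ to $\sigma$. By triangularity, it satisfies $\partial\psi_\sigma+\psi_\sigma^2=0$. Hence
$$\tau(\Psi)=\sum_\sigma\tau(\psi_\sigma),$$
where each $\tau(\psi_\sigma)$ is a cocycle on $C^\lambda(\Omega(\sigma))$ and $\Omega(\sigma)$ is the algebra of polynomial forms on $\sigma$.

Evaluation at $y_\sigma$ is a quasi-isomorphism $\Omega(\sigma)\to\K$. Filtering by arity shows that it induces a quasi-isomorphism of Connes' complexes. Our cocycle is supported in degree $-1$, and in that degree $C^\lambda(\K)$ consists only of its arity-one part. So $\tau(\psi_\sigma)$ is cohomologous to a multiple of evaluation at $y_\sigma$. Testing on the constant function $1$ shows that the multiple is $(-1)^{\dim\sigma}$.

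Choose a primitive for one simplex in each orbit, and translate it by $G$. The sum of these primitives is locally finite and admissible.
\end{proof}

\begin{proposition}\label{prop.oneloop}
For every $d\geq1$, the class $[R_1]\in\mathrm H^1(\mathcal C_1)$ vanishes.
\end{proposition}

\begin{proof}
By Lemma~\ref{lem.restrict}, it suffices to show that $R_1$ is exact on polygons. Temporarily allow the $1$-gon $\int_v\omega_{vv}\,a(v)$, with zero contraction differential.

A formal operator with kernel $k(u,v)$ has the formal supertrace $\int_uk(u,u)$, which is graded cyclic. Using it, put
$$\theta=\tau\bigl(\log(1+\mu h)\bigr).$$
Up to sign, $\theta$ sends $a_1\otimes\dots\otimes a_k$ to the polygon decorated by $a_1,\dots,a_k$. From $\partial(\mu h)=-\mu(1+\mu h)+\mu\,i\kappa$ we obtain
$$\partial\theta=\tau\bigl(\kappa(1+\mu h)^{-1}\mu\,i\bigr)-\tau(\mu).$$
The last term is the formal contraction of the $1$-gon, which we have declared to be zero. The first term is $\d_{\cut}\theta$.

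So $\theta$ identifies $C^\lambda(A)$ with the complex of polygons equipped with a direction of travel, with differential $\d_A+\d_{\con}$. Reversing the direction is a chain involution, and its coinvariants form the complex of polygons. Moreover, on polygons with at least two vertices,
$$R_1\theta=Z\,\d_{\cut}\,\theta=\tau(\Phi).$$

By Lemmas~\ref{lem.gauge} and~\ref{lem.cells}, $\tau(\Phi)$ is the sum of $e$, which has arity one, and an admissible coboundary. Average this identity over the involution. We obtain an admissible functional $J$ on polygons such that
$$R_1=J(\d_A+\d_{\con})$$
on polygons with at least two vertices.

The value of $J$ on $1$-gons plays no role in this equation. If $d$ is odd, the $1$-gons are zero. If $d$ is even, the $2$-gons are zero, and nothing else contracts to a $1$-gon. Hence $R_1$ is exact in $\mathcal C_1^\circ$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm.main}]
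Proposition~\ref{prop.trees} defines $Z$ on trees. Proposition~\ref{prop.oneloop} extends it to genus one. Proposition~\ref{prop.higher} extends it successively to every higher genus. The result is a Feynman system, and Proposition~\ref{prop.lift} applies.
\end{proof}

\begin{remark}
The hypothesis $d\geq3$ entered only in \eqref{eq.count}. Thus the tree-level and one-loop parts of a Feynman system exist in every dimension. For $d\geq4$, the same count gives $\mathrm H^0(\mathcal C_g)=0$ for $g\geq2$. In those dimensions each extension beyond one loop is unique up to a coboundary.
\end{remark}

\begin{remark}\label{rem.inv}
Suppose that $d\geq3$ and that $X=Y/G$ is finite and connected. Then the lift can be chosen \emph{involutive}, that is, to come from a resolution of $\Frob_d/(t)$, if and only if $\chi(X)=0$. For odd $d$ both conditions are automatic, so let $d$ be even.

Allow the symbol $\omega_{vv}$, with $\d\omega_{vv}=-\epsilon_{vv}$. Then $\cG$ resolves $\cF/(t)$, and Section~\ref{sec.obstruction} goes through with the discrepancy in Proposition~\ref{prop.higher} removed. In genus one, the remaining obstruction is the $0$-cycle $e$ of Lemma~\ref{lem.cells}. Its class in $\mathrm H_0(X)=\K$ is $\chi(X)$, and if this vanishes then $e$ is exact.

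Conversely, $f\mapsto\int_Xf(1)$ is a chain map on $\Qloc(Y)(1,1)$. It sends the handle operator to $\pm\int_X\epsilon_{vv}$. This integral is the supertrace of $\kappa i\simeq1$ over a fundamental domain, which is $\chi(X)$.
\end{remark}

\section{Poincar\'e complexes and homology manifolds}\label{sec.low}

\begin{proof}[Proof of Theorem~\ref{thm.complexes}]
For $d\geq3$ this is Theorem~\ref{thm.main}. For the other dimensions we first check that the question is homotopy invariant.

Let $G=\pi_1(X)$ and let $Y$ be the universal cover. Then $\Qloc(Y)$ consists of the equivariant maps with finitely many $G$-orbits of nonzero matrix entries. This definition makes sense for any finite complex of free $\R G$-modules. Suppose that $j:C\to C'$ is a chain equivalence of such complexes and that $qj=1$. Then $f\mapsto j^{\otimes n}f\,q^{\otimes m}$ is a quasi-isomorphism of nonunital properads. By the mapping cylinder construction, every chain equivalence is a zigzag of such maps. Homomorphisms from the cofibrant properad $\hFrob_d$ can be transported along quasi-isomorphisms up to homotopy, and an oriented homotopy equivalence preserves the classes in Definition~\ref{def.lift}.

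A Poincar\'e complex of dimension one is homotopy equivalent to the circle \cite{Wa}. One of dimension two is homotopy equivalent to a closed surface \cite{Wa,EM,EL}. It remains to treat these manifolds.

\emph{The circle.} Take $Y=\R$, with vertices at the integers, and $G=\Z$. Then $\Qloc(Y)(m,n)$ has cohomology $\R$ in degrees $n-1$ and $n$, and none in other degrees. This is the input to the argument of \cite[Sections 5 and 6]{JF2}, which shows that the first two-loop obstruction depends only on the classes of the product and coproduct. The formulas in the proof of \cite[Theorem 3]{JF2} are translation invariant and have finite range, so they define elements of $\Qloc(Y)$. They give the obstruction $-\frac1{12}\mathrm{id}$. This is not exact, since it acts nontrivially on $\mathrm H^1_c(\R)$.

\emph{Surfaces.} The first part of the proof of Proposition~\ref{prop.lift} applies equally to smooth forms, with $i$ defined by a smooth invariant partition of unity subordinate to the open stars. We construct a Feynman system as in \cite{CW}.

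The form $\epsilon$ represents the Poincar\'e dual of the diagonal in $(Y\times Y)/G$. Choose an invariant metric on $Y$, cut off an angular form near the diagonal, and correct it by a smooth one-form. This gives a symmetric invariant one-form $\omega$ on the real blow-up of the diagonal in $Y\times Y$. It is supported at bounded distance from the diagonal and satisfies $\d\omega=-\epsilon$. On the boundary it restricts to a normalized connection form of the unit circle bundle.

Define $Z$ by integrating over the Fulton--MacPherson compactified configuration spaces of $Y$. It is multiplicative and admissible. By Stokes' theorem, $Z\d=0$ provided that the faces where $k\geq3$ points collide contribute nothing. Such a face is a bundle with fibers of dimension $2k-3$. Let $E$ be the number of edges joining the colliding points. In a local trivialization, each of these edges carries the form $\pm(\d\vartheta_{uv}+\alpha)/2\pi$, where $\vartheta_{uv}$ is the angle and $\alpha$ is a fixed one-form on the base. There are three cases.
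\begin{itemize}
\item If $E<2k-3$, the fiber integral vanishes for degree reasons.
\item If $E>2k-3$, the integrand vanishes. Indeed, the differences of the edge forms come from the $(2k-4)$-dimensional quotient of the fiber by rotations, so the edge forms span at most $2k-3$ dimensions at each point.
\item If $E=2k-3$, the fiber integral is the integral of a product of $2k-3$ angle forms over the configurations of $k\geq3$ points in the plane, modulo translation and scaling. It vanishes by \cite[Lemma 6.6]{K}.\qedhere
\end{itemize}
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm.homology}]
Let $Y$ be the disjoint union of representatives of all isomorphism classes of connected, locally finite, triangulated, oriented rational homology $d$-manifolds. Let $G$ be trivial. We claim that $Y$ has bounded duality.

Send the basis cochain of $\sigma$ to the fundamental chain of its dual cell in the barycentric subdivision. This is a cap product with the fundamental class, and it is triangular with respect to the face poset. Its diagonal block at $\sigma$ maps a line to the chains of the dual cell relative to its boundary. This block is a chain equivalence, because the link of $\sigma$ has the rational homology of a sphere.

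A triangular chain map whose diagonal blocks are equivalences has a triangular homotopy inverse and triangular homotopies. This is proved by induction on the dimension of simplices; see \cite[Proposition 4.7]{R}. Triangular maps move supports only within stars, and so do the standard equivalences between the chains of a complex and those of its subdivision. This proves the claim.

Now apply Theorem~\ref{thm.main} to $Y$, and let $R(f)$ be the range of $f$. Operations of finite range do not mix different components. The lift therefore restricts to each component, with the same bounds.
\end{proof}

\end{document}
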